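# A short proof of the Aviles–Giga limit of the $J_1$-$J_2$-$J_3$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Forster and Orlando proved compactness, a sharp lower bound, and a matching upper bound on $BV$ for the $J_1$-$J_2$-$J_3$ spin model near the helimagnet/ferromagnet transition. We give a short, self-contained proof of their whole theorem. One entropy estimate yields both compactness and the lower bound. The upper bound follows from a mollification of variable width and dominated convergence. No result on the continuum Aviles–Giga functional is assumed, and the upper bound extends to Lipschitz domains.

## 1. Introduction

### The theorem

Let $\lambda_n,\delta_n\to0$ be positive sequences with $\varepsilon_n=\lambda_n/\sqrt{\delta_n}\to0$. We write
$$h=\lambda_n,\qquad \kappa=\sqrt{\delta_n},\qquad \varepsilon=\varepsilon_n,\qquad\text{so that } h=\kappa\varepsilon .$$
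We identify $\mathbb R^2$ with $\mathbb C$ and put $\xi^\perp=i\xi$ and $q(\xi)=1-|\xi|^2$. The difference quotients are $D_k^\pm f=\pm(f(\cdot\pm he_k)-f)/h$. We set
$$Df=(D_1^+f,D_2^+f),\qquad \operatorname{div}^\pm f=D_1^\pm f_1+D_2^\pm f_2,\qquad \operatorname{curl}^+f=D_1^+f_2-D_2^+f_1 .$$

A *spin field* is a map $u:\mathbb R^2\to\mathbb S^1$ that is constant on each cell $x+[0,h)^2$, $x\in h\mathbb Z^2$. Define $\theta_k\in[-\pi,\pi)$ by $u(\cdot+he_k)=e^{i\theta_k}u$, and let
$$\chi_k=\frac2\kappa\sin\frac{\theta_k}2,\quad v_k=\frac{\sin\theta_k}\kappa,\quad Q=1-\frac12\sum_{k=1}^2\big(\chi_k^2+\chi_k(\cdot-he_k)^2\big),\quad A=\operatorname{div}^-v. \tag{1}$$
The field $\chi$ is the *chirality* of $u$, and it determines $\theta$. The rescaled $J_1$-$J_2$-$J_3$ energy in a bounded open set $\Omega$ is
$$H_n(\chi)=\int_\Omega\mathcal E_n,\qquad \mathcal E_n=\frac12\Big(\frac{Q^2}\varepsilon+\varepsilon A^2\Big).$$
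We set $H_n=+\infty$ on fields that are not chiralities. In the notation of [CFO], $Q^2=W^{\rm d}(\chi)$ and $A=A^{\rm d}(\chi)$. With $\Delta_h=\sum_kD_k^-D_k^+$, the definitions give
$$Q+i\varepsilon A=\bar u\,(u+\varepsilon^2\Delta_hu). \tag{2}$$

An *entropy* is a map $\Phi\in C_c^\infty(\mathbb R^2\setminus\{0\};\mathbb R^2)$ whose Jacobian matrix $\Phi'$ satisfies $\xi\cdot\Phi'(\xi)\xi^\perp=0$. Equivalently,
$$\Phi'(\xi)=\alpha(\xi)I-2\Psi(\xi)\otimes\xi \tag{3}$$
for a scalar function $\alpha$ and a vector field $\Psi$. These are unique, smooth, and supported in $\operatorname{supp}\Phi$. Put $\|\Phi\|_{\rm Ent}=\operatorname{Lip}\Psi$.

Suppose that $|\chi|=1$ a.e. in $\Omega$, that $\operatorname{curl}\chi=0$ in $\Omega$, and that $\operatorname{div}\Phi(\chi^\perp)$ is a finite measure on $\Omega$ for every entropy. Then define
$$H(\chi)=\Big(\bigvee_{\|\Phi\|_{\rm Ent}\le1}|\operatorname{div}\Phi(\chi^\perp)|\Big)(\Omega),$$
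where $\bigvee$ is the least upper bound of measures. Otherwise put $H(\chi)=+\infty$.

**Theorem.** *Let $\Omega\subset\mathbb R^2$ be bounded and open. All fields below belong to $L^1_{\rm loc}(\mathbb R^2;\mathbb R^2)$.*

*(i) If $\sup_nH_n(\chi_n)<\infty$, then a subsequence converges in $L^s_{\rm loc}(\Omega)$, for every $1\le s<6$, to some $\chi\in L^\infty(\mathbb R^2;\mathbb S^1)$ with $\operatorname{curl}\chi=0$ in $\Omega$.*

*(ii) If $\chi_n\to\chi$ in $L^1_{\rm loc}(\Omega)$, then $H(\chi)\le\liminf_nH_n(\chi_n)$.*

*(iii) Suppose that $\Omega$ is a simply connected Lipschitz domain and that $\delta_n^{5/2}/\lambda_n\to0$. For every $\chi\in BV(\Omega;\mathbb R^2)$ there are $\chi_n\to\chi$ in $L^1(\Omega)$ with $\limsup_nH_n(\chi_n)\le H(\chi)$. If $H(\chi)<\infty$, the sequence is bounded in $L^\infty(\mathbb R^2)$ and converges in $L^s(\Omega)$ for every $s<\infty$.*

### Previous work

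This is Theorem 4.1 of Cicalese, Forster and Orlando [CFO]. They state it for simply connected $BVG$ domains, that is, Lipschitz domains whose boundary charts have derivatives in $BV$. I know of no other proof. The later work [GKZ] concerns the $J_1$-$J_3$ model, which has a different limit.

For the continuum Aviles–Giga functional, compactness is due to [ADM, DKMO], the sharp lower bound on $BV$ to [JK, AG, ADM], and the matching upper bound to [CD, P1].

The proof in [CFO] builds on this theory. Compactness uses Young measures, the div–curl lemma and a rigidity lemma from [DKMO]. The lower bound is a separate argument in ten steps, in which mesoscopic neighbourhoods of the lattice vortices are cut out. The upper bound uses Poliakovsky's extension and upper bound theorems [P1, P2]. The value of $H$ on $BV$ is identified through the structure theorem of [DO].

### What is new

The contribution is a simpler proof, which uses none of those tools.

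1. **Vortices are handled by a test function.** We pair $v$ with a truncation of $\chi$ in the identity (4) below. This gives the sharp gradient bound without cutting anything out (Lemma 1).
2. **One estimate gives both (i) and (ii).** It is Proposition 3. The lower bound follows at once, and Plancherel's theorem turns it into compactness.
3. **The upper bound is proved directly on the lattice.** By (2), the discretization error is a single Taylor remainder. We then write the energy as the integral of a bounded function against the total variation of $\chi$ and pass to the limit pointwise. No $BV$ extension is needed, so Lipschitz domains are allowed.

Several ideas are borrowed, and all are proved here in the form needed. Relation (3) comes from [DKMO]. From [CFO] come the count of large angles, the idea of perturbing entropies with $n$, the passage from divergence to full gradient in the entropy estimate, and the slowly varying cutoff in Lemma 4. The cubic entropies are those of [JK], first used for compactness in [ADM]. Their complex form and the quartic inequality (15) go back to [LP]. The $H^{-1}$ compactness step is a case of Murat's lemma [M]. Mollifying with a kernel that depends on the point is Poliakovsky's idea [P1].

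Beyond this we use only textbook facts about Sobolev spaces and $BV$ functions.

## 2. The energy controls the full gradient

In Sections 2 and 3 we assume $\sup_nH_n(\chi_n)<\infty$, write $\chi$ for $\chi_n$, and take $n$ large. The set $U\Subset\Omega$ and the function $\zeta\in C_c^\infty(\Omega)$ are arbitrary, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$. Constants may depend on fixed data such as $U$ and $\zeta$, but never on $n$. Dependence on the threshold $t$ below is always displayed.

**Summation by parts.** For compactly supported $L^2$ fields we have $\int D_1^-f_1\,D_2^-g_2=\int D_2^+f_1\,D_1^+g_2$. Hence
$$\int Df:Dg=\int\operatorname{div}^-f\,\operatorname{div}^-g+\operatorname{curl}^+f\,\operatorname{curl}^+g,\qquad \|\operatorname{div}^\pm f\|\le\|Df\|. \tag{4}$$
The inequality for $\operatorname{div}^+$ follows from the one for $\operatorname{div}^-$ by translating each $f_k$ by $he_k$. To localize (4), we use that $\|D_k^\pm(\zeta f)-\zeta D_k^\pm f\|\le C$ whenever $f$ is bounded in $L^2_{\rm loc}(\Omega)$.

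**Large angles.** Put $p=\theta/\kappa$. From (1),
$$|v|,|\chi|\le|p|\le\frac\pi2|\chi|,\qquad |\chi|^2\le2(1-Q),\qquad |Dv|,|D\chi|\le|Dp|\le\frac C{\kappa h}. \tag{5}$$
Since $\int_\Omega Q^2\le C\varepsilon$, the fields $\chi,v,p$ are bounded in $L^4(\Omega)$.

Let $\sigma(x)$ be the largest value of $|\theta_1|,|\theta_2|$ on the cell of $x$ and its eight neighbours. For fixed $t\in(0,1]$ put $\mathcal B_t=\{\sigma>t\}$. Where $|\theta_k|>t$, (5) gives $|Q|\ge ct^2/\kappa^2$ for large $n$. By Chebyshev's inequality,
$$|\mathcal B_t\cap U|\le C_t\,\varepsilon\kappa^4. \tag{6}$$
The number $h\operatorname{curl}^+\theta$ belongs to $2\pi\mathbb Z$ and has modulus at most $4\sigma$. Together with (5) and (6), this gives
$$\operatorname{curl}^+p=0\ \text{ outside }\mathcal B_1,\qquad \int_{\mathcal B_1\cap U}|Dp|\le C\kappa^2. \tag{7}$$

As functions of $p_k$, both $v_k$ and $\chi_k$ have derivative $1+O(t^2)$ on $|p_k|\le t/\kappa$. So (5) and (7) give, with an absolute constant $C$,
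$$X:=|Dv-Dp|+|Dv-D\chi|+|\operatorname{curl}^+v|\le Ct^2|Dp|+\frac C{\kappa h}\mathbf 1_{\mathcal B_t}. \tag{8}$$
Finally, $Q-q(\chi)=\frac h2\sum_kD_k^-(\chi_k^2)$ and $|\chi_k|\le|\theta_k|/\kappa$, so
$$|Q-q(\chi)|\le\varepsilon\sigma\sum_k|D_k^-\chi_k|. \tag{9}$$

**Lemma 1.** *We have*
$$\int_U\frac{q(\chi)^2}\varepsilon+\varepsilon|D\chi|^2\le C. \tag{10}$$
*Fix $M\ge2$. Let $m$ be the nearest-point projection of $\chi$ onto the closed disc $\overline B_M$, and let $q_M=q(\chi)\mathbf 1_{\{|\chi|<M\}}$. Then*
$$\frac1{2\varepsilon}\|\zeta q_M\|^2+\frac\varepsilon2\|\zeta Dm\|^2\le\int\zeta^2\mathcal E_n+o(1). \tag{11}$$

*Proof.* Apply (4) with $f=g=\zeta v$, and then use (8) and (6):
$$\|\zeta Dp\|\le\|\zeta A\|+2\|\zeta X\|+C\le Ct^2\|\zeta Dp\|+C_t\,\varepsilon^{-1/2}.$$
For small $t$ the first term on the right is absorbed. Thus $\varepsilon\|\zeta Dp\|^2\le C$. With (9) and $\sigma\le\pi$, this proves (10).

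In that estimate the set $\mathcal B_t$ contributes at the same order as the energy. Truncation gains a factor $\kappa$. Indeed, $|Dm|\le\min\{|Dp|,4M/h\}$, so
$$\varepsilon\int\zeta^2|Dm|\,X\le Ct^2+C_t\frac{\varepsilon^2\kappa^4}{\kappa h^2}=Ct^2+C_t\kappa .$$
Since $t$ is arbitrary, the left side tends to zero.

Projection onto a convex set satisfies $|Dm|^2\le Dm:D\chi$. Apply (4) with $f=\zeta m$ and $g=\zeta v$. The last estimate lets us replace $D\chi$ by $Dv$ and discard the curl term:
$$\begin{aligned}
\varepsilon\|\zeta Dm\|^2&\le\varepsilon\int D(\zeta m):D(\zeta v)+o(1)\\
&=\varepsilon\int\operatorname{div}^-(\zeta m)\,\zeta A+o(1)\ \le\ \varepsilon\|\zeta Dm\|\,\|\zeta A\|+o(1).
\end{aligned}$$
Hence $\varepsilon\|\zeta Dm\|^2\le\varepsilon\|\zeta A\|^2+o(1)$.

For the potential term, use (9) and (10) outside $\mathcal B_t$, and use $|q_M|\le M^2$ and (6) on $\mathcal B_t$. This gives
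$$\varepsilon^{-1/2}\|\zeta q_M\|\le\varepsilon^{-1/2}\|\zeta Q\|+Ct+C_t\kappa^2 .$$
Since $t$ is arbitrary, (11) follows. ∎

## 3. The entropy estimate

Put $w=\chi^\perp$ and
$$G(\xi)=(g(\xi_1),g(\xi_2)),\qquad g(s)=\frac2\kappa\arcsin\frac{\kappa s}2 .$$
Then $G(w)=p^\perp$, so (7) says that $\operatorname{div}^+G(w)=0$ outside $\mathcal B_1$. On each fixed disc, $G'=I+O(\kappa^2)$ in $C^2$.

Fix an entropy $\Phi$ and a radius $M\ge2$ with $\operatorname{supp}\Phi\subset B_M$. By (3),
$$(\Phi-q\Psi)'=\alpha I-q\Psi'.$$
We need this identity with $G'$ in place of $I$. It is enough to correct it on the unit circle.

**Lemma 2.** *There are smooth $\Phi_n,\alpha_n$, supported in $B_M$, with $\Phi_n\to\Phi-q\Psi$ in $C^2$ and $\alpha_n\to\alpha$ uniformly, such that*
$$|\Phi_n'-\alpha_nG'+q\Psi'|\le C\kappa^2|q|\quad\text{on }B_M. \tag{12}$$

*Proof.* Fix $\eta\in C_c^\infty(B_2\setminus\{0\})$ equal to $1$ near $\mathbb S^1$. For $\ell\in\mathbb R^2$ put $\alpha_n=\alpha+\eta\,\ell\cdot\xi$ and $T=\alpha_nG'-\alpha I$. The affine map
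$$\ell\longmapsto\int_{\mathbb S^1}T(\xi)\xi^\perp\,d\mathcal H^1=\pi\ell^\perp+O\big(\kappa^2(1+|\ell|)\big)$$
has a zero $\ell=O(\kappa^2)$. With this choice, $T=O(\kappa^2)$ in $C^2(B_M)$, and the formula
$$V(se^{it})=\eta(se^{it})\Big[\int_0^tT(e^{i\tau})(ie^{i\tau})\,d\tau+(s-1)\,T(e^{it})(e^{it})\Big]$$
is $2\pi$-periodic in $t$. It defines a smooth field $V=O(\kappa^2)$ in $C^2$ with $V'=T$ on $\mathbb S^1$. Therefore
$$|V'-T|\le C\kappa^2\operatorname{dist}(\cdot,\mathbb S^1)\le C\kappa^2|q|.$$
Take $\Phi_n=\Phi-q\Psi+V$. ∎

**Proposition 3.** *For each entropy $\Phi$ there are uniformly bounded vector fields $F_n$, with $\operatorname{div}F_n\in L^\infty$, such that $F_n-\Phi(\chi_n^\perp)\to0$ in $L^2_{\rm loc}(\Omega)$ and*
$$\int\zeta^2|\operatorname{div}F_n|\le\|\Phi\|_{\rm Ent}\int\zeta^2\mathcal E_n+o(1)\qquad\text{for every }\zeta\in C_c^\infty(\Omega). \tag{13}$$

*Proof.* Define $F_n$ componentwise by
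$$F_{n,k}(x)=\int_0^1\Phi_{n,k}\big(w(x+she_k)\big)\,ds .$$
Then $\operatorname{div}F_n=\operatorname{div}^+\Phi_n(w)$. Also
$$|F_n-\Phi(w)|\le Ch|Dw|+C|q(w)|+o(1),$$
which tends to zero in $L^2_{\rm loc}(\Omega)$ by (10).

For a map $f$ with bounded second derivatives, Taylor's formula gives
$$\operatorname{div}^+f(w)=\operatorname{tr}\big(f'(w)Dw\big)+O(h|Dw|^2).$$
By (10), the remainder is $O(\kappa)$ in $L^1(U)$. We use this formula for $f=\Phi_n$ and $f=\Psi$. Outside $\mathcal B_1$ it also applies to $f=G$, because $|g''(s)|\le C$ for $|s|\le1/\kappa$.

The two statements in (7) now show that $\alpha_n(w)\operatorname{tr}(G'(w)Dw)$, understood as zero where $|w|\ge M$, tends to zero in $L^1(U)$. The error in (12) contributes at most $C\kappa^2\int_U|q(w)||Dw|\le C\kappa^2$. Since $|q_M|\le M^2$, we conclude that
$$\operatorname{div}F_n=-q_M\operatorname{div}^+\Psi(w)+o(1)\quad\text{in }L^1(U).$$

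Next, $\Psi(w)=\Psi(m^\perp)$ because $\Psi$ is supported in $B_M$. So (4) gives
$$\|\zeta\operatorname{div}^+\Psi(w)\|\le\|\zeta D(\Psi(m^\perp))\|+C\le\|\Phi\|_{\rm Ent}\|\zeta Dm\|+C .$$
As $\|\zeta q_M\|\to0$, the Cauchy–Schwarz inequality yields
$$\int\zeta^2|\operatorname{div}F_n|\le\|\Phi\|_{\rm Ent}\,\|\zeta q_M\|\,\|\zeta Dm\|+o(1).$$
Young's inequality and (11) give (13). ∎

## 4. The lower bound and compactness

From now on $\chi_n$ denotes the sequence and $\chi$ its limit.

### Proof of (ii)

We may assume that $H_n(\chi_n)$ is bounded and converges. Passing to a subsequence, $\mathcal E_n\,dx$ converges weakly-$*$ in $\Omega$ to a measure $\mathcal E$ with $\mathcal E(\Omega)\le\lim_nH_n(\chi_n)$.

By (10), $|\chi|=1$ a.e. in $\Omega$. Since $|p-\chi_n|\le\kappa^2|p|^3$ and $p$ is bounded in $L^4(\Omega)$, we have $p\to\chi$ in $L^1_{\rm loc}(\Omega)$. So (7) gives $\operatorname{curl}\chi=0$.

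For each entropy, $\operatorname{div}F_n\to\operatorname{div}\Phi(\chi^\perp)$ in distributions. By (13) and lower semicontinuity of the total variation,
$$|\operatorname{div}\Phi(\chi^\perp)|\le\|\Phi\|_{\rm Ent}\,\mathcal E$$
as measures on $\Omega$. Hence $H(\chi)\le\mathcal E(\Omega)$. ∎

### The cubic entropies

For $c\in\mathbb S^1$ put $\Sigma_c(z)=\frac16cz^3-\frac12\bar c\,|z|^2\bar z$.

**Lemma 4.** *For every $N\ge1$ there is an entropy $\Phi$ with $\Phi=\Sigma_c$ on $\mathbb S^1$ and $\|\Phi\|_{\rm Ent}\le1+C/N$.*

*Proof.* Differentiation shows that $\Sigma_c$ satisfies (3) with $\alpha=\operatorname{Re}(cz^2)$ and $\Psi=\bar c\bar z$. Take $\eta\in C_c^\infty(\mathbb R;[0,1])$ with $\eta(0)=1$. Put $s=N^{-1}\log|z|$ and $\Phi=\eta(s)\Sigma_c$. Then (3) holds for $\Phi$ with
$$\Psi=\eta(s)\,\bar c\bar z-\frac{\eta'(s)}{2N}\,\frac{\Sigma_c(z)}{|z|^2}.$$
Both $\bar c\bar z$ and $\Sigma_c(z)/|z|^2$ are homogeneous of degree one, and $|\nabla s|=1/(N|z|)$. Thus $\operatorname{Lip}\Psi\le1+C/N$. ∎

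### Proof of (i)

Choose $z_n:\mathbb R^2\to\mathbb S^1$ with $\chi_n^\perp=|\chi_n|z_n$, taking $z_n=1$ where $\chi_n=0$. Then $|z_n-\chi_n^\perp|\le|q(\chi_n)|\to0$ in $L^2_{\rm loc}(\Omega)$.

Fix $\zeta$, and apply Proposition 3 to an entropy from Lemma 4. The functions $f_n=\operatorname{div}(\zeta F_n)$ are bounded in $L^1$ and are divergences of uniformly bounded fields. If $\Gamma_s$ is the Gaussian kernel of width $s$, then
$$\int_{|k|\le1/s}|\hat f_n(k)|^2\,dk\le C\|\Gamma_s*f_n\|_{L^1}\|\Gamma_s*f_n\|_{L^\infty}\le C/s .$$
Summing over dyadic shells shows that $f_n$ is bounded in $H^{-3/4}(\mathbb R^2)$. The supports lie in a fixed compact set, so by Rellich's theorem $f_n$ is precompact in $H^{-1}(\mathbb R^2)$. The same is then true of $\operatorname{div}(\zeta\Sigma_c(z_n))$, because $\|\zeta F_n-\zeta\Sigma_c(z_n)\|\to0$.

Put $Z_n=\zeta z_n$, $Y_n=\zeta z_n^3/3$, $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$. Since $\operatorname{div}=\operatorname{Re}\partial$,
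$$2\operatorname{div}(\zeta\Sigma_c(z_n))=\operatorname{Re}\big[c\,(\partial Y_n-\bar\partial Z_n)\big].$$
Taking $c=1$ and $c=i$ shows that $\partial Y_n-\bar\partial Z_n$ is precompact in $H^{-1}$. Pass to a subsequence along which this expression, $Y_n$ and $Z_n$ all converge in $H^{-1}$. By Plancherel's theorem, every $f\in L^2(\mathbb R^2;\mathbb C)$ satisfies
$$\|\partial f\|_{H^{-1}}^2=\|\bar\partial f\|_{H^{-1}}^2=\|f\|^2-\|f\|_{H^{-1}}^2 .$$
It follows that
$$\|Z_n-Z_l\|^2-\|Y_n-Y_l\|^2\to0\qquad(n,l\to\infty). \tag{14}$$

For $z,z'\in\mathbb S^1$ at distance $d\le2$ we have $|z^3-z'^3|=d\,|3-d^2|$. Hence
$$|z-z'|^2-\tfrac19|z^3-z'^3|^2=\tfrac19d^4(6-d^2)\ge\tfrac29|z-z'|^4. \tag{15}$$
By (14) and (15), $\int\zeta^2|z_n-z_l|^4\to0$. A diagonal argument in $\zeta$ gives a subsequence with $\chi_n\to\chi$ in $L^2_{\rm loc}(\Omega)$. By (ii), $\chi$ is a curl-free unit field. We extend it by a constant unit vector outside $\Omega$.

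Finally, the function $\psi_n=(|\chi_n|-1)_+^3$ is constant on cells and bounded in $L^1(\Omega)$. Since $(|\xi|-1)_+^2\le|q(\xi)|$,
$$|D_k^+\psi_n|\le3\big(|q(\chi_n)|+|q(\chi_n(\cdot+he_k))|\big)\,|D_k^+\chi_n| .$$
By (10), $\psi_n$ is bounded in $BV_{\rm loc}(\Omega)$, and so in $L^2_{\rm loc}(\Omega)$ by Sobolev's inequality. Thus $\chi_n$ is bounded in $L^6_{\rm loc}(\Omega)$. Interpolation gives convergence in $L^s_{\rm loc}(\Omega)$ for all $s<6$. ∎

## 5. The upper bound

If $H(\chi)=\infty$, take $\chi_n=\chi$. We may therefore assume that $\chi\in BV(\Omega;\mathbb S^1)$ is curl-free. The scaling hypothesis in (iii) reads $\kappa^4/\varepsilon\to0$.

Let $J$ be the jump set of $\chi$, with normal $\nu$ and traces $\chi^\pm$. Let $\mu$ be the total variation measure of the derivative of $\chi$ in $\Omega$, extended by zero. We use the following standard facts [AFP, Theorems 2.56, 2.83, 3.78, 3.96 and Proposition 3.92].

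- **(a)** For smooth $f$, the derivative of $f(\chi)$ restricted to $J$ is $(f(\chi^+)-f(\chi^-))\otimes\nu\,\mathcal H^1$.
- **(b)** For $\mu$-a.e. $x_0\notin J$, $\mu(B_s(x_0))=o(s)$ as $s\to0$.
- **(c)** For $\mu$-a.e. $x_0\in J$, as $s\to0$, the functions $\xi\mapsto\chi(x_0+s\xi)$ converge in $L^1_{\rm loc}$ to the function equal to $\chi^\pm(x_0)$ on $\{\pm\xi\cdot\nu>0\}$. The measures $s^{-1}\mu(x_0+s\,\cdot)$ converge locally weakly-$*$ to $|\chi^+-\chi^-|(x_0)$ times length measure on $\{\xi\cdot\nu=0\}$.

Since $\operatorname{curl}\chi=0$, the jump is parallel to $\nu$. Both traces have length one, so
$$\chi^\pm=\beta\nu^\perp\pm a\nu,\qquad a^2+\beta^2=1,\qquad \mu=2|a|\,\mathcal H^1\ \text{ on }J .$$

### Step 1. The energy to be reached

Write $(\chi^\pm)^\perp=\nu e^{\pm it}$, where $\sin t=a$. Then
$$\big(\Sigma_c(\nu e^{it})-\Sigma_c(\nu e^{-it})\big)\cdot\nu=\big(\sin t-\tfrac13\sin3t\big)\operatorname{Im}(c\nu^2)=\tfrac43a^3\operatorname{Im}(c\nu^2).$$
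Use (a) and Lemma 4, let $N\to\infty$, and take the supremum over a countable dense set of $c\in\mathbb S^1$. This gives
$$H(\chi)\ge\frac43\int_J|a|^3\,d\mathcal H^1=\frac16\int_J|\chi^+-\chi^-|^3\,d\mathcal H^1. \tag{16}$$

### Step 2. The construction

Since $\Omega$ is simply connected and Lipschitz, $\chi=\nabla\varphi$ in $\Omega$ for a Lipschitz function $\varphi$. Extend $\varphi$ to a Lipschitz function on $\mathbb R^2$.

Fix a radial mollifier $0\le\rho\in C_c^\infty(\mathbb R^2)$ with integral one. Fix also a smooth width function $r\ge1$ that is constant outside a compact set. Both will be optimized in Step 4. Choose $L$ with $r(x)\operatorname{supp}\rho\subset B_L$ for all $x$.

We shift the mollifier into $\Omega$. There is $b\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ such that
$$B^x:=B_{2L\varepsilon}(x+\varepsilon b(x))\subset\Omega\qquad\text{for all }x\in\Omega\text{ and all small }\varepsilon .$$
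To see this, cover $\overline\Omega$ by finitely many open sets $U_j$, each with a vector $b_j$ such that $x+s(b_j+z)\in\Omega$ whenever $x\in\Omega\cap U_j$, $|z|<2L$ and $0\le s\le s_0$. In a boundary chart take a long inward vertical vector, and in the interior take $0$. Put $b=\sum_j\zeta_jb_j$ for a subordinate partition of unity. Making the moves $\varepsilon\zeta_j(x)(b_j+z)$ one after another proves the inclusion.

Put $R=\sup|b|+2L$ and $K(x,y)=r(x)^{-2}\rho\big((y-b(x))/r(x)\big)$. Define
$$\varphi_\varepsilon(x)=\int\rho(z)\,\varphi\big(x+\varepsilon b(x)+\varepsilon r(x)z\big)\,dz .$$
Differentiating and changing variables gives
$$\nabla\varphi_\varepsilon(x)=\int\big(K(x,y)I+\varepsilon K_1(x,y)\big)\nabla\varphi(x+\varepsilon y)\,dy, \tag{17}$$
where the matrix kernel $K_1$ is supported in $|y|\le R$ and is bounded with all its derivatives. Applying $\varepsilon\partial_{x_j}$ to such an integral amounts to applying $\varepsilon\partial_{x_j}-\partial_{y_j}$ to its kernel. Hence
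$$|\nabla\varphi_\varepsilon|\le\operatorname{Lip}\varphi+C\varepsilon,\qquad |\nabla^j\varphi_\varepsilon|\le C_j\varepsilon^{1-j}\ \ (j\ge1),\qquad \nabla\varphi_\varepsilon\to\chi\ \text{ a.e. in }\Omega .$$

Let $\hat x$ be the lower left corner of the cell containing $x$. Put $\tilde u=e^{i\varphi_\varepsilon/\varepsilon}$, and let $\chi_n$ be the chirality of the spin field $u(x)=\tilde u(\hat x)$. For large $n$ we have $\theta_k(x)=\kappa D_k^+\varphi_\varepsilon(\hat x)$. So $\chi_n=\nabla\varphi_\varepsilon+O(\kappa)$ uniformly, and
$$\limsup_n\|\chi_n\|_{L^\infty(\mathbb R^2)}\le\operatorname{Lip}\varphi,\qquad \chi_n\to\chi\ \text{ in }L^1(\Omega). \tag{18}$$

Since $|\nabla^4\tilde u|\le C\varepsilon^{-4}$, Taylor's formula gives $\varepsilon^2|\Delta_h\tilde u-\Delta\tilde u|\le C\kappa^2$. By (2) and (17), for $x\in\Omega$,
$$(Q+i\varepsilon A)(x)=\big(1-|\nabla\varphi_\varepsilon|^2+i\varepsilon\Delta\varphi_\varepsilon\big)(\hat x)+O(\kappa^2)=P_n(x)+O(\varepsilon+\kappa^2),$$
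where
$$P_n(x)=1-\Big|\int K(\hat x,y)\chi(\hat x+\varepsilon y)\,dy\Big|^2-i\int\nabla_yK(\hat x,y)\cdot\chi(\hat x+\varepsilon y)\,dy .$$
As $|x-\hat x|=o(\varepsilon)$, these integrals involve $\chi$ only in $B^x\subset\Omega\cap B_{R\varepsilon}(x)$. The hypothesis $\kappa^4/\varepsilon\to0$ now gives
$$H_n(\chi_n)^{1/2}=\Big(\frac1{2\varepsilon}\int_\Omega|P_n|^2\Big)^{1/2}+o(1). \tag{19}$$

### Step 3. The limit of the energy

Put $\omega_n(x)=\varepsilon^{-1}\mu(B_{R\varepsilon}(x))$. The expression $P_n(x)$ is bounded, and it vanishes if $\chi$ is replaced by a constant unit vector. Compare $\chi$ with the constant $\chi(y')$, average over $y'\in B^x$, and use Poincaré's inequality:
$$|P_n(x)|\le\frac C{\varepsilon^4}\int_{B^x}\int_{B^x}|\chi(y)-\chi(y')|\,dy\,dy'\le C\omega_n(x).$$
With the convention $0/0=0$, we obtain
$$|P_n|^2/\omega_n\le C\min\{1,\omega_n\}. \tag{20}$$
By Fubini's theorem,
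$$\frac1{2\varepsilon}\int_\Omega|P_n|^2=\int f_n\,d\mu,\qquad f_n(x_0):=\frac12\int_{B_R}\Big(\mathbf 1_\Omega\frac{|P_n|^2}{\omega_n}\Big)(x_0+\varepsilon\xi)\,d\xi .$$
By (20), the functions $f_n$ are uniformly bounded. It remains to find their limit $\mu$-a.e.

At a point $x_0$ as in (b), (20) gives $f_n(x_0)\le C\varepsilon^{-1}\mu(B_{2R\varepsilon}(x_0))\to0$.

Now let $x_0$ be as in (c), and evaluate $a,\beta,\nu,b,r$ at $x_0$. Define the profile
$$\gamma(s)=\int\rho(z)\operatorname{sgn}(s+z_1)\,dz .$$
For $\xi\in B_R$ put $\tau=\xi\cdot\nu$ and $s=(\tau+b\cdot\nu)/r$. Since $\rho$ is radial, averaging the limiting jump function against $K(x_0,\cdot)$ gives the field $\beta\nu^\perp+a\gamma(s)\nu$. Its divergence in $\xi$ is $a\gamma'(s)/r$. So (c) gives
$$P_n(x_0+\varepsilon\xi)\to a^2\big(1-\gamma(s)^2\big)+i\,\frac ar\gamma'(s),\qquad \omega_n(x_0+\varepsilon\xi)\to2|a|\cdot2\sqrt{R^2-\tau^2}.$$
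As a function of $\tau\in\mathbb R$, the first limit vanishes for $|\tau|\ge R$. The factor $2\sqrt{R^2-\tau^2}$ in the second is the length of the chord $\{\xi\in B_R:\xi\cdot\nu=\tau\}$, so it cancels when we integrate over $B_R$. By (20) and dominated convergence,
$$2|a|\,f_n(x_0)\to\frac12\Big(I_1a^4r+I_2\frac{a^2}r\Big),\qquad I_1=\int_{\mathbb R}(1-\gamma^2)^2,\quad I_2=\int_{\mathbb R}(\gamma')^2 .$$
Dominated convergence with respect to $\mu$, together with (19), yields
$$\lim_nH_n(\chi_n)=\frac12\int_J\Big(I_1a^4r+I_2\frac{a^2}r\Big)\,d\mathcal H^1. \tag{21}$$

### Step 4. The choice of $\rho$ and $r$

For $\gamma=\tanh$ and $r=1/|a|$ we would have $I_1=I_2=4/3$, and (21) would equal the right side of (16). We approximate these two choices.

Let $\eta\in C_c^\infty([0,\infty))$ be nonincreasing and equal to $1$ near $0$. Put $\Lambda(s)=c_N\,\eta(s/N)\operatorname{sech}^2\sqrt s$, where $c_N\to1$ is chosen so that $\int_{\mathbb R}\Lambda(t^2)\,dt=2$. The function $\Lambda$ is smooth and nonincreasing on $[0,\infty)$. Following Abel's inversion formula, set
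$$\rho(z)=-\frac1{2\pi}\int_{\mathbb R}\Lambda'(|z|^2+s^2)\,ds\ \ge0 .$$
Polar coordinates in $(z_2,s)$ give $\int\rho(t,z_2)\,dz_2=\frac12\Lambda(t^2)$. Thus $\rho$ is an admissible mollifier, and $\gamma'(t)=\Lambda(t^2)$. In particular,
$$0\le\gamma'\le c_N\operatorname{sech}^2,\qquad 0\le1-|\gamma|\le c_N(1-|\tanh|).$$
By dominated convergence, $I_1,I_2\to\int_{\mathbb R}\operatorname{sech}^4=4/3$ as $N\to\infty$.

Next, approximate $\min\{1/|a|,N\}$, $\mu$-a.e. on $J$, by admissible widths $r$ with values in $[1,N]$, and then let $N\to\infty$. Since $|a|\le1$ and $\int_J|a|\,d\mathcal H^1<\infty$, both $\int_Ja^4r\,d\mathcal H^1$ and $\int_Ja^2r^{-1}\,d\mathcal H^1$ tend to $\int_J|a|^3\,d\mathcal H^1$.

By (16) and (21), for each $j$ we therefore have a sequence $(\chi_n^j)_n$ that satisfies (18) and
$$\lim_nH_n(\chi_n^j)\le H(\chi)+1/j .$$
The bound in (18) does not depend on $j$. If $j(n)\to\infty$ slowly enough, then $\chi_n^{j(n)}$ is bounded in $L^\infty(\mathbb R^2)$, converges to $\chi$ in $L^1(\Omega)$ and hence in every $L^s(\Omega)$ with $s<\infty$, and satisfies $\limsup_nH_n(\chi_n^{j(n)})\le H(\chi)$. This proves (iii). ∎
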